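\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tra}{\mathrm{tra}}

\title{Bidouble covers of rational surfaces with K3 quotients:\\ a short proof of a theorem of Garbagnati and Penegini}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E20, 14J28, 14J29 (14C30, 14C34)}
\keywords{Bidouble covers, K3 surfaces, infinitesimal Torelli problem, Mumford--Tate conjecture}

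\begin{document}

\begin{abstract}
A Galois cover $X\to Y$ with group $(\Z/2\Z)^2$ factors through three double covers $Y_1,Y_2,Y_3$ of $Y$. Garbagnati and Penegini classified the smooth covers of minimal rational surfaces in which some of the $Y_i$ are K3 surfaces and the others have $p_g=0$, and they studied the periods and the motive of $X$. We give a shorter proof of their main theorem. Two exact sequences decide the Infinitesimal Torelli Property for every minimal surface of general type on the list, including those left open. The Mumford--Tate conjecture is reduced to the theorems of Andr\'e and Commelin without computing Picard numbers. The classification comes down to a comparison of divisor classes, which also shows that one non-minimal cover of $\FF_2$ must be added to the list.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon X\to Y$ be a bidouble cover of smooth surfaces, that is, a finite Galois morphism with group $G=\{1,\sigma_1,\sigma_2,\sigma_3\}\simeq(\Z/2\Z)^2$. The quotients $Y_i=X/\sigma_i$ fit into a diagram of double covers
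\[
\xymatrix@R=14pt{&X\ar[dl]\ar[d]\ar[dr]\\ Y_1\ar[dr]&Y_2\ar[d]&Y_3\ar[dl]\\&Y}
\]
We call $\pi$ \emph{admissible} if $Y$ is a minimal rational surface, $Y_3$ is a K3 surface, and each of $Y_1,Y_2$ is a K3 surface or has $p_g=0$.

Examples go back to the counterexamples to the Torelli problem in \cite{Ky,To}, and others appear in \cite{Ga,PZ,La19,La21}. Garbagnati and Penegini \cite[Theorem 1.1]{GP} listed the admissible covers and decomposed their transcendental cohomology, zero-cycles and motives. For part of the list they also settled the Infinitesimal Torelli Property (ITP) and the Mumford--Tate and Tate conjectures. Fallucca, Penegini and Ulivi \cite{FPU} have since extended the classification, the splitting of the cohomology and the two conjectures to $(\Z/p\Z)^k$-covers of $\PP^2$.

We reprove the theorem of Garbagnati and Penegini in the following form. The cases carry the labels of \cite{GP} and, as there, a case may be an infinite series.

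\begin{theorem}\label{main}
Let $X\to Y$ be an admissible cover.
\begin{enumerate}
\item For $Y=\PP^2$ there are the five cases of Table \ref{tabP2}. The ITP holds in b), c), d), e) and fails in a).

\item For $Y=\PP^1\times\PP^1$ the surface $X$ is minimal, and the cases are those of Table \ref{tabF0}. In eight of them $X$ is of general type. In the other fifteen $K_X^2=0$ and $X$ has a genus $1$ fibration. The ITP holds in e), f), h), p), r), w) and for the general member of d). It fails in a), b), c), g).

\item For $Y=\FF_n$ with $n\ge2$ one has $n\le4$, and the cases are those of Table \ref{tabFn}: the seventeen cases a)--q) of \cite{GP} and one further case r). The ITP holds in a), b), e), f), i), j), m), o), p) and fails in h).

\item The minimal surfaces of general type in these lists are regular, and their invariants $(p_g,K^2)$ are
\[
(1,1),(1,2),(1,4),(1,8),(2,1),(2,2),(2,4),(2,5),(2,6),(2,8),(3,8),(3,9).
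\]

\item The transcendental lattice, the group of zero-cycles of degree $0$ and the transcendental Chow motive split rationally:
\[
T_X\otimes\Q\simeq\bigoplus_{i=1}^3T_{Y_i}\otimes\Q,\qquad
A_0(X)\otimes\Q\simeq\bigoplus_{i=1}^3A_0(Y_i)\otimes\Q,\qquad
h(X)_\tra\simeq\bigoplus_{i=1}^3h(Y_i)_\tra .
\]
Each $T_{Y_i}$ is zero or is the transcendental lattice of a K3 surface.

\item The Tate and Mumford--Tate conjectures hold for $H^2(X)$, and for the whole cohomology of $X$ when $q(X)=0$.
\end{enumerate}
\end{theorem}

This contains all of \cite[Theorem 1.1]{GP} except the count ``seventeen'' in (3), which has to be corrected: in case r) the surface $X$ is a K3 surface blown up at two points. Two further entries of the lists are amended in Remarks \ref{remF0} and \ref{remFn}. All the surfaces for which that theorem asserts the two conjectures are regular, so (6) covers them. The ITP statements not found in \cite{GP} are those for b) in (1), for d), e), g), h) in (2), and for e), h), i), m), o) in (3).

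The main simplification concerns the ITP. The proof in \cite{GP} follows Pardini \cite{Pa91b,Pa98} and Pearlstein--Zhang \cite{PZ}. It splits the period differential into sixteen maps indexed by pairs of characters, factors each of them, and studies the factors with prolongation bundles and vanishing theorems. The negative cases are quoted from the literature. We use instead that the $2$-form coming from a K3 quotient $Y_i$ vanishes exactly on the curve fixed by $\sigma_i$. This determines the deformations annihilated by the form, and shows that $\sigma_i$ fixes them. If there is one K3 quotient, the ITP therefore fails. If there are two, the kernel of the period differential is $G$-invariant and consists of vector fields on $Y$.

For (5) we use the eigenspace argument of Laterveer \cite{La19,La21}, as \cite{GP} does, applied once to all three invariants. For (6) we follow the strategy of \cite{CP,GP} and rely on the same theorems of Andr\'e and Commelin. We do not need the moduli counts and Picard numbers of \cite{GP}, nor Moonen's theorem on surfaces with $p_g=1$. The classification starts from the same K3 criterion as in \cite{GP}, and the conditions on the three types of base become the single rule \eqref{rule}.

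Section \ref{sec:prel} derives this rule and the invariants of $X$. Section \ref{sec:gen} contains the results that do not depend on the base. Sections \ref{sec:P2}, \ref{sec:F0} and \ref{sec:Fn} apply them to $\PP^2$, $\PP^1\times\PP^1$ and $\FF_n$.

\medskip
\textbf{Notation and conventions.} Surfaces are complex, projective and connected. They are smooth except for the $Y_i$, which may have nodes. The invariants of $Y_i$ are those of its minimal resolution $\widetilde Y_i$, and $Y_i$ is called a K3 surface if it is birational to one. We write $\Theta_S$ for the tangent sheaf, $T_S$ for the transcendental lattice, and $\sim$ for linear equivalence. Motives have rational coefficients. The triple $(i,j,k)$ is a permutation of $(1,2,3)$.

\section{Preliminaries}\label{sec:prel}

\subsection{Bidouble covers}
We use the structure theory of \cite[\S2]{Ca} and \cite[\S\S2--4]{Pa91a} in the following form. The smooth bidouble covers of a rational surface $Y$ correspond to triples $(D_1,D_2,D_3)$ of smooth, possibly disconnected, divisors such that at most one is zero, their sum is reduced with normal crossings, and their classes agree modulo $2\Pic(Y)$. One has $\pi^*D_i=2R_i$, where the smooth curve $R_i$ is the divisorial part of the fixed locus of $\sigma_i$.

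Define $L_i$ by $2L_i\sim D_j+D_k$. The double cover $Y_i\to Y$ is branched on $D_j+D_k$, and $K_{Y_i}$ is the pullback of $K_Y+L_i$. The splitting $\pi_*\oo_X=\oo_Y\oplus\bigoplus_i\oo_Y(-L_i)$ gives
\begin{equation}\label{inv}
p_g(Y_i)=h^0(K_Y+L_i),\quad q(Y_i)=h^1(-L_i),\quad p_g(X)=\sum_i p_g(Y_i),\quad q(X)=\sum_i q(Y_i).
\end{equation}

\subsection{The intermediate quotients}
From now on $Y$ is $\PP^2$, or $\FF_0=\PP^1\times\PP^1$, or $\FF_n$ with $n\geq 2$. The coordinate of a class on $\PP^2$ is its degree. On $\FF_n$ we write $(a,b)$ for $aC+bF$, where $F$ is a fibre and $C$ is a section with $C^2=-n$. Thus $-K_Y=(2,n+2)$ and $(a,b)\cdot C=b-an$. A class is effective exactly when its coordinates are non-negative, and an effective class with $b\ge an$ is base point free \cite[V.2]{Ha}. We write $A\ge B$ if the class of $A-B$ is effective, and $A>B$ if moreover $A\not\sim B$.

\begin{lemma}\label{quot}
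Let $X\to Y$ be a smooth bidouble cover.
\begin{enumerate}
\item $Y_i$ is a K3 surface if and only if $L_i\sim-K_Y$. On $\FF_n$ this forces $n\le4$.
\item If $p_g(Y_i)=0$, then $Y_i$ is rational, unless $D_j+D_k$ consists of $2\mu\ge4$ fibres of a ruling. In that case $Y_i$ is ruled with $q(Y_i)=\mu-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D_j+D_k$ is reduced, on $\FF_n$ we have $2L_i\cdot C\ge-n$.

(1) If $L_i\sim-K_Y$, then $K_{Y_i}\sim0$ and $q(Y_i)=h^1(K_Y)=0$, so $Y_i$ is a K3 surface. Conversely, suppose $h^0(K_Y+L_i)=1$. Lines and fibres move, so $K_Y+L_i\sim0$ on $\PP^2$ and $\FF_0$, while $K_Y+L_i\sim aC$ with $a\ge0$ when $n\ge2$. In the last case $2L_i\cdot C\ge-n$ reads $(2a+1)n\le4$. Hence $a=0$ and $n\le4$.

(2) The class $K_Y+L_i$ has a negative coordinate, so it has negative degree on a nef class: a line, $F$ or $C+nF$. Hence $\kappa(Y_i)=-\infty$, and it remains to find $q(Y_i)$. If the branch curve consists of $2\mu$ fibres, then $Y_i$ is ruled over a curve of genus $\mu-1$.

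Otherwise $|L_i|$ contains a reduced connected curve $\Gamma$, and $q(Y_i)=h^0(\oo_\Gamma)-1=0$. The existence of $\Gamma$ is clear on $\PP^2$ and $\FF_0$. For $n\ge2$ write $L_i\sim C+(a-1)(C+nF)+cF$ with $a\ge1$. Then $c=L_i\cdot C+n>0$, and we take for $\Gamma$ the corresponding union of distinct sections and fibres.
\end{proof}

\subsection{The admissible covers}

\begin{prop}\label{adm}
A smooth bidouble cover of $Y$ is admissible if and only if
\begin{equation}\label{rule}
D_1+D_2\sim-2K_Y,\qquad D_3\not>D_1,\qquad D_3\not>D_2.
\end{equation}
In that case $D_1,D_2\ne0$, and the following hold.
\begin{enumerate}
\item $Y_i$ is a K3 surface if and only if $D_i\sim D_3$. For such an $i$ there is a $\sigma_i$-invariant holomorphic $2$-form $\omega_i$ on $X$ with divisor $R_i$. In particular $2K_X\sim\pi^*D_3$ and $K_X^2=D_3^2$.
\item If $D_3$ is nef, then $X$ is minimal, and it is of general type exactly when $D_3^2>0$. If $D_3$ is zero or a union of fibres of a ruling, then $X$ has a genus $1$ fibration.
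\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{quot}, the first condition says that $Y_3$ is a K3 surface. It implies
\[
2(K_Y+L_i)\sim D_3-D_i .
\]
So $Y_i$ is a K3 surface exactly when $D_3\sim D_i$, and $p_g(Y_i)=0$ exactly when $D_3\not\ge D_i$. This proves \eqref{rule}. If $D_1$ or $D_2$ were zero, then $D_3$ would be zero too, which is excluded.

The form $\omega_i$ is the pullback of a generator of the canonical sheaf of $Y_i$, so its divisor is the ramification curve $R_i$. Part (2) follows from $2K_X\sim\pi^*D_3$. For its last assertion, apply adjunction to the components of the preimage of a general fibre.
\end{proof}

Thus we have to solve \eqref{rule} with $D_3\equiv D_1$ modulo $2\Pic(Y)$. In the tables below, the types of $Y_1,Y_2$ and the numbers $p_g,q,K^2$ of $X$ are read off from Proposition \ref{adm}(1), Lemma \ref{quot}(2) and \eqref{inv}. We write ``rat'' for rational and ``rul'' for irrational ruled. An empty entry in the ITP column means that we make no claim.

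\section{General results on admissible covers}\label{sec:gen}

Throughout this section $\pi\colon X\to Y$ is admissible.

\subsection{The Infinitesimal Torelli Property}
The ITP for $X$ is the injectivity of the map given by cup product and contraction,
\[
\rho\colon H^1(X,\Theta_X)\longrightarrow\Hom\big(H^0(X,K_X),H^1(X,\Omega^1_X)\big).
\]
When $Y_i$ is a K3 surface, contraction with $\omega_i$ is a $\sigma_i$-equivariant isomorphism
\begin{equation}\label{contr}
\Theta_X(R_i)\xrightarrow{\ \sim\ }\Omega^1_X .
\end{equation}
We put
\[
N_i=\{\theta\in H^1(\Theta_X)\mid\rho(\theta)(\omega_i)=0\}=\ker\big(H^1(\Theta_X)\to H^1(\Theta_X(R_i))\big).
\]

The two tools below are classical. Restriction to a canonical curve is a standard way to study surfaces with $p_g=1$, and the Koszul complex of a pencil was applied to local Torelli problems in \cite{LPW,Ki}. The effect of automorphisms on period maps is studied in \cite{Us,BC}.

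\begin{lemma}\label{oneform}
Suppose that $D_3$ is nef and big and that $Y_i$ is a K3 surface. Then $q(X)=0$, the space $N_i$ has dimension $K_X^2+1$, and $\sigma_i$ acts trivially on it.
\end{lemma}

\begin{proof}
The smooth canonical curve $R=R_i$ is nef and big, hence connected, and its genus is $K_X^2+1$. Since $\sigma_i$ fixes $R$ pointwise, it splits $\Omega^1_X|_R$ into the eigenbundles $\Omega^1_R$ and $\oo_R(-R)$, with eigenvalues $+1$ and $-1$. The second has negative degree. Therefore $H^0(\Omega^1_X|_R)=H^0(\Omega^1_R)$, and $\sigma_i$ acts trivially on this space.

By \eqref{contr} there is a $\sigma_i$-equivariant exact sequence
\[
0\to\Theta_X\to\Omega^1_X\to\Omega^1_X|_R\to0 .
\]
As $X$ is of general type, $H^0(\Theta_X)=0$, and we obtain
\[
0\to H^0(\Omega^1_X)\to H^0(\Omega^1_R)\to N_i\to0 .
\]
So $\sigma_i$ acts trivially on both outer terms. For the left one this means $q(X)=q(Y_i)=0$. Hence $N_i\simeq H^0(\Omega^1_R)$.
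\end{proof}

Let $\mathfrak v=H^0(Y,\Theta_Y(-\log D_1))$ be the space of vector fields on $Y$ tangent to $D_1$.

\begin{theorem}\label{itp}
If $D_3=0$, the ITP holds. If $D_3$ is nef and big, then:
\begin{enumerate}
\item if $p_g(X)=1$, then $\dim\ker\rho=K_X^2+1$, so the ITP fails;
\item if $Y_2$ is a K3 surface, then $\ker\rho\subseteq N_2\cap N_3\simeq\mathfrak v$, with equality when $p_g(X)=2$;
\item if $Y_2$ is a K3 surface and $D_1$ has a component of positive genus, then $\mathfrak v=0$, so the ITP holds.
\end{enumerate}
\end{theorem}

\begin{proof}
If $D_3=0$, then $R_3=0$ and so $N_3=0$. In (1) we have $\ker\rho=N_3$, and Lemma \ref{oneform} applies.

(2) The inclusion is clear. It is an equality when $p_g(X)=2$, because $\omega_2$ and $\omega_3$ then form a basis of $H^0(K_X)$. Let $\mathcal M=\Theta_X(R_2)+\Theta_X(R_3)$, the sum being taken inside $\Theta_X(R_2+R_3)$. Since $R_2$ and $R_3$ have no common component, we have a $G$-equivariant exact sequence
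\[
0\to\Theta_X\to\Theta_X(R_2)\oplus\Theta_X(R_3)\to\mathcal M\to0 .
\]
The middle term has no sections, by \eqref{contr} and $q(X)=0$. Hence $H^0(\mathcal M)\simeq N_2\cap N_3$ as $G$-modules. By Lemma \ref{oneform}, both $\sigma_2$ and $\sigma_3$ act trivially on this space. So every section of $\mathcal M$ is the lift $\tilde v$ of a rational vector field $v$ on $Y$.

We check that $\tilde v\in H^0(\mathcal M)$ if and only if $v\in\mathfrak v$. Away from the branch curve $\pi$ is \'etale. Near a general point of any component of $R_i$ it is $(u,y)\mapsto(x,y)=(u^2,y)$, and
\[
v=\alpha\,\partial_x+\beta\,\partial_y\qquad\text{lifts to}\qquad
\tilde v=\frac{\alpha(u^2,y)}{2u}\,\partial_u+\beta(u^2,y)\,\partial_y .
\]
Thus $\tilde v$ has at most a simple pole along $R_i$ exactly when $v$ is regular along $D_i$. It is regular along $R_i$ exactly when $v$ is moreover tangent to $D_i$. Hence $\tilde v$ is a section of $\Theta_X(R_2+R_3)$ if and only if $v\in\mathfrak v$. This sheaf agrees with $\mathcal M$ outside $R_2\cap R_3$. At a point of $R_2\cap R_3$ the cover is $(u,w)\mapsto(u^2,w^2)$, and a regular $v$ lifts to $\frac{\alpha}{2u}\partial_u+\frac{\beta}{2w}\partial_w$, which lies in $\mathcal M$.

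(3) Let $E$ be such a component. Since $H^1(K_Y)=0$, a nonzero holomorphic form on $E$ is the residue of some $\eta\in H^0(K_Y+E)$. For $v\in\mathfrak v$, the contraction $\iota_v\eta$ is a section of $\Omega^1_Y(\log E)$. Its residue along $E$ is a constant, and the residue theorem on a general hyperplane section shows that this constant is zero. So $\iota_v\eta$ is a holomorphic $1$-form on a rational surface, and it vanishes. As $\eta\neq0$, we get $v=0$.
\end{proof}

\subsection{Hodge structures, Chow groups and motives}
For a smooth surface $S$, let $V(S)$ be any one of the following: the Hodge structure $T_S\otimes\Q$, the group $A_0(S)\otimes\Q$, or the motive $h(S)_\tra=t_2(S)$ of Kahn, Murre and Pedrini. We need two formal properties.
\begin{itemize}
\item Correspondences in $\mathrm{CH}^2(S\times S')\otimes\Q$ induce morphisms $V(S)\to V(S')$, linearly and compatibly with composition.
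\item A blow-up induces an isomorphism on $V$, and $V(\PP^2)=0$. Hence $V$ vanishes on rational surfaces.
\end{itemize}
These are standard for the first two choices. For the third see \cite[7.4.3 and 7.8.11]{KMP}, and \cite[Proposition 4.6]{Ka} for composition.

\begin{prop}\label{split}
Algebraic correspondences induce an isomorphism $V(X)\simeq\bigoplus_{i=1}^3V(\widetilde Y_i)$. Moreover $T_{Y_i}=0$ unless $Y_i$ is a K3 surface.
\end{prop}

\begin{proof}
In $\Q[G]$ put $e_i=\frac12(1+\sigma_i)$ and $e_0=\frac14\sum_{g\in G}g$. These idempotents satisfy the relations, familiar from \cite{KR},
\[
e_ie_j=e_0,\qquad e_1+e_2+e_3=1+2e_0 .
\]
The correspondence $4e_0=\pi^*\pi_*$ factors through $V(Y)=0$. Hence $V(X)=\bigoplus_{i=1}^3e_iV(X)$.

Blowing up the isolated fixed points of $\sigma_i$ does not change $V(X)$, and it gives a flat double cover $f$ of $\widetilde Y_i$. Since $f_*f^*=2$ and $f^*f_*=2e_i$, the map $f^*$ identifies $V(\widetilde Y_i)$ with $e_iV(X)$. The last assertion is the Lefschetz $(1,1)$ theorem for surfaces with $p_g=0$.
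\end{proof}

\subsection{The Mumford--Tate and Tate conjectures}
Let $M$ be a motive, in the sense of Andr\'e \cite{An1}, over a finitely generated field $\Bbbk\subset\CC$. The Mumford--Tate conjecture for $M$ says that, for every prime $\ell$, the identity component of the Zariski closure of the image of $\operatorname{Gal}(\bar\Bbbk/\Bbbk)$ on the $\ell$-adic realization is the Mumford--Tate group of $M$, extended to $\Q_\ell$. The statement does not change under finitely generated extensions of $\Bbbk$ \cite[Proposition 1.3]{Mo}. A motive is \emph{abelian} if it lies in the Tannakian category generated by Artin motives and motives of abelian varieties. We quote two general results, both also used in \cite{GP}.

\begin{theorem}\label{quoted}\leavevmode
\begin{enumerate}
\item \textup{(Andr\'e \cite[Th\'eor\`eme 7.1]{An1}, \cite{An2}; Tankeev \cite{Ta}.)} The motive $H^2(S)$ of a K3 surface $S$ over $\Bbbk$ is abelian, after enlarging $\Bbbk$ if necessary, and it satisfies the Mumford--Tate conjecture.
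\item \textup{(Commelin \cite[Theorem 10.3]{Co}.)} The class of abelian motives over $\Bbbk$ satisfying the Mumford--Tate conjecture is closed under direct sums, tensor products, duals and direct summands.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mtc}
The Mumford--Tate and Tate conjectures hold for $H^2(X)$, and for $H^*(X)$ if $q(X)=0$.
\end{theorem}

\begin{proof}
Choose $\Bbbk$ so that $X$, the $\widetilde Y_i$, generators of their N\'eron--Severi groups and the correspondences of Proposition \ref{split} are defined over it. For each of these surfaces, the motive $H^2$ is the sum of its transcendental part and of copies of $\Q(-1)$, at least one. A morphism of Andr\'e motives is invertible if its Betti realization is. So, by Proposition \ref{split}, $H^2(X)$ is a direct sum of summands of the motives $H^2(\widetilde Y_i)$ with $Y_i$ a K3 surface. Theorem \ref{quoted} now gives the Mumford--Tate conjecture for $H^2(X)$ and $H^2(X)(1)$. If $q(X)=0$, it also gives it for $H^*(X)=\Q\oplus H^2(X)\oplus\Q(-2)$.

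Mumford--Tate groups are reductive, so these Galois representations are semisimple. The Tate classes in $H^2(X)(1)$ are spanned by the Hodge classes, and those are algebraic by the Lefschetz $(1,1)$ theorem. This is the Tate conjecture.
\end{proof}

\section{The base $Y$ is $\PP^2$}\label{sec:P2}

\begin{theorem}\label{thmP2}
Up to exchanging $D_1$ and $D_2$, the admissible covers of $\PP^2$ are those of Table \ref{tabP2}, where $d_i=\deg D_i$. The surface $X$ is a K3 surface in case c), and is minimal of general type otherwise. The ITP holds or fails as indicated.
\end{theorem}

\begin{table}[!ht]
\begin{tabular}{|c||c|c|c||c|c||c|c|c|c|}\hline
case&$d_1$&$d_2$&$d_3$&$Y_1$&$Y_2$&$p_g$&$q$&$K^2$&ITP\\\hline
a)&3&3&1&rat&rat&1&0&1&no\\
b)&3&3&3&K3&K3&3&0&9&yes\\
c)&4&2&0&rat&rat&1&0&0&yes\\
d)&4&2&2&rat&K3&2&0&4&yes\\
e)&5&1&1&rat&K3&2&0&1&yes\\\hline
\end{tabular}
\caption{Admissible covers of $\PP^2$.}\label{tabP2}
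\end{table}

\begin{proof}
With $d_1\ge d_2>0$, rule \eqref{rule} reads $d_1+d_2=6$ and $d_3\le d_2$, and the three degrees have the same parity. The five solutions occur by Bertini's theorem. Theorem \ref{itp} gives the last column: $p_g=1$ in a), $D_3=0$ in c), and $D_1$ has positive genus in b), d), e).
\end{proof}

\section{The base $Y$ is $\PP^1\times\PP^1$}\label{sec:F0}

\begin{theorem}\label{thmF0}
Up to exchanging $D_1$ and $D_2$ and exchanging the rulings, the admissible covers of $\PP^1\times\PP^1$ are those of Table \ref{tabF0}. The surface $X$ is minimal. It is of general type in cases a)--h), and has a genus $1$ fibration in cases i)--w). The ITP holds or fails as indicated. In case d) it fails exactly when $D_1$ is the graph of $z\mapsto z^3$ in suitable coordinates.
\end{theorem}

\begin{table}[!ht]
\begin{tabular}{|c||c|c|c||c|c||c|c|c|c|}\hline
case&$D_1$&$D_2$&$D_3$&$Y_1$&$Y_2$&$p_g$&$q$&$K^2$&ITP\\\hline
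t)&$(4,3)$&$(0,1)$&$(0,1)$&rat&K3&2&0&0&\\\hline
f)&$(3,3)$&$(1,1)$&$(1,1)$&rat&K3&2&0&2&yes\\\hline
r)&$(4,2)$&$(0,2)$&$(0,0)$&rat&rat&1&0&0&yes\\
o), i)&&&$(2\nu,0)$&rat&rat&1&0&0&\\
s)&&&$(0,2)$&rul&K3&2&1&0&\\\hline
u), j)&$(3,2)$&$(1,2)$&$(2\nu-1,0)$&rat&rat&1&0&0&\\
e)&&&$(1,2)$&rat&K3&2&0&4&yes\\\hline
w)&$(2,2)$&$(2,2)$&$(0,0)$&rat&rat&1&0&0&yes\\
v), k)&&&$(2\nu,0)$&rat&rat&1&0&0&\\
h)&&&$(2,2)$&K3&K3&3&0&8&yes\\\hline
q)&$(3,0)$&$(1,4)$&$(1,0)$&rat&rul&1&1&0&\\
a)&&&$(1,2)$&rat&rat&1&0&4&no\\
m)&&&$(3,0)$&K3&rul&2&2&0&\\
g)&&&$(1,4)$&rat&K3&2&0&8&no\\\hline
p)&$(4,0)$&$(0,4)$&$(0,0)$&rul&rul&1&2&0&yes\\
n)&&&$(2,0)$&rat&rul&1&2&0&\\
b)&&&$(2,2)$&rat&rat&1&0&8&no\\
l)&&&$(4,0)$&K3&rul&2&3&0&\\\hline
c)&$(3,1)$&$(1,3)$&$(1,1)$&rat&rat&1&0&2&no\\
d)&&&$(1,3)$&rat&K3&2&0&6&generically\\\hline
\end{tabular}
\caption{Admissible covers of $\PP^1\times\PP^1$. The classes $D_1,D_2$ are constant in each block. Where a row has two labels, the first is for $\nu=1$ and the second for $\nu\ge2$.}\label{tabF0}
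\end{table}

\begin{proof}
Up to the two symmetries, there are eight ways to write $(4,4)$ as a sum of nonzero effective classes $D_1=(a_1,b_1)$ and $D_2=(a_2,b_2)$. They are the eight blocks of the table. Let $D_3=(a,b)$, with the parities of $D_1$. Rule \eqref{rule} says that $D_3\ge D_i$ forces $D_3\sim D_i$. Taking parity into account:
\begin{itemize}
\item for $D_2=(0,1)$ or $(1,1)$, we always have $D_3\ge D_2$;
\item for $D_2=(0,2)$ or $(1,2)$, we have $D_3\ge D_2$ unless $b=0$;
\item for $D_2=(2,2)$, we have $D_3\ge D_2$ unless $ab=0$;
\item in the last three blocks, we have $D_3\ge D_1$ or $D_3\ge D_2$ unless $a<a_1$ and $b<b_2$.
\end{itemize}
Up to symmetry this gives the rows of the table. All effective classes are base point free, so every row occurs by Bertini's theorem, and Proposition \ref{adm}(2) describes $X$.

We apply Theorem \ref{itp}. In p), r), w) we have $D_3=0$. In a), b), c) we have $p_g=1$. In e), f), h) the curve $D_1$ has genus $2$, $4$, $1$ respectively. In g) and d) we have $\ker\rho\simeq\mathfrak v$, and a vector field on $Y$ is a pair $(v,w)$ of vector fields on the two factors.

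In g) the curve $D_1$ consists of three fibres. Tangency forces one of $v,w$ to vanish and leaves the other free, so $\dim\mathfrak v=3$. In d) the curve $D_1$ is the graph of a map $\varphi$ of degree $3$, and tangency means $d\varphi(v)=w\circ\varphi$. So $w$ determines $v$ and vanishes at the branch points of $\varphi$. If there are at least three branch points, then $\mathfrak v=0$. Otherwise $\varphi$ is $z\mapsto t=z^3$ in suitable coordinates, and $\mathfrak v$ is spanned by $(z\partial_z,3t\partial_t)$.
\end{proof}

\begin{rem}\label{remF0}
Case t) is listed in \cite{GP} with $q=1$. There $Y_1$ is branched on two fibres, so it is rational and $q(X)=0$. Also, the series k) as printed in \cite{GP} includes v).
\end{rem}

\section{The base $Y$ is $\FF_n$}\label{sec:Fn}

\begin{theorem}\label{thmFn}
Let $n\ge2$. Up to exchanging $D_1$ and $D_2$, the admissible covers of $\FF_n$ are those of Table \ref{tabFn}. The surface $X$ is minimal except in cases d) and r). The ITP holds or fails as indicated.
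\end{theorem}

\begin{table}[!ht]
\begin{tabular}{|c|c||c|c|c||c|c||c|c|c|c|}\hline
case&$n$&$D_1$&$D_2$&$D_3$&$Y_1$&$Y_2$&$p_g$&$q$&$K^2$&ITP\\\hline
a)&2&$(3,6)$&$(1,2)$&$(1,2)$&rat&K3&2&0&2&yes\\
r)&2&&&$(1,0)$&rat&rat&1&0&$-2$&\\\hline
b)&2&$(2,4)$&$(2,4)$&$(0,0)$&rat&rat&1&0&0&yes\\
c)&2&&&$(0,2\nu)$&rat&rat&1&0&0&\\
d)&2&&&$(2,2)$&rat&rat&1&0&0&\\
e)&2&&&$(2,4)$&K3&K3&3&0&8&yes\\\hline
j), p)&2, 4&$(2,n)$&$(2,n+4)$&$(0,0)$&rat&rat&1&0&0&yes\\
k), q)&2, 4&&&$(0,2\nu)$&rat&rat&1&0&0&\\
n)&3&&&$(0,2\nu-1)$&rat&rat&1&0&0&\\\hline
h)&2&$(3,2n)$&$(1,4)$&$(1,2)$&rat&rat&1&0&2&no\\
i), m), o)&2, 3, 4&&&$(1,4)$&rat&K3&2&0&$8-n$&yes\\\hline
f)&2&$(4,3n)$&$(0,4-n)$&$(0,0)$&rat&rat&1&0&0&yes\\
g)&2&&&$(0,2)$&rul&K3&2&1&0&\\
l)&3&&&$(0,1)$&rat&K3&2&0&0&\\\hline
\end{tabular}
\caption{Admissible covers of $\FF_n$, with $\nu\ge1$. Several labels in a row correspond, in order, to the listed values of $n$.}\label{tabFn}
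\end{table}

\begin{proof}
By Lemma \ref{quot}, $n\le4$. Intersecting with $C$ shows that a smooth divisor of class $(a,b)$ satisfies
\begin{equation}\label{smooth}
b\ge an\ \text{ if it does not contain }C,\qquad b=(a-1)n\ \text{ if it does.}
\end{equation}
Write $D_i=(a_i,b_i)$, so that $D_1+D_2=(4,2n+4)$.

Suppose first that $C\not\subset D_1+D_2$. As $(D_1+D_2)\cdot C=4-2n$, we get $n=2$ and $D_1\cdot C=D_2\cdot C=0$. We may therefore assume that $D_2$ is $(1,2)$ or $(2,4)$. By \eqref{rule}, either $D_3\sim D_2$, or $a_3<a_2$, or $b_3<b_2$. For $D_2=(1,2)$, parity and \eqref{smooth} leave $D_3=(1,2)$ and $(1,0)$. For $D_2=(2,4)$ they leave $D_3=(2,4)$, $(2,2)$, and $(0,b_3)$ with $b_3$ even. These are the first two blocks.

Suppose now that $C\subset D_1$. Then $D_1=(a_1,(a_1-1)n)$ with $1\le a_1\le4$. Since $C\not\subset D_3$, we have $b_3\ge a_3n$. If $a_3\ge a_1$, this gives $D_3>D_1$. So $a_3<a_1$ and $a_3\equiv a_1\pmod 2$, which excludes $a_1=1$.
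\begin{itemize}
\item If $a_1=2$, then $D_3=(0,b_3)$, with any $b_3\equiv n\pmod2$.
\item If $a_1=3$, then $D_2=(1,4)$ and $D_3=(1,b_3)$, with $b_3$ even and $n\le b_3\le4$.
\item If $a_1=4$, then $D_2=(0,4-n)$, so $n\le3$. Either $D_3\sim D_2$, or $b_3<4-n$. The second option forces $n=2$ and $D_3=0$.
\end{itemize}
These are the last three blocks.

Conversely, each row satisfies \eqref{rule}. In each row the three classes are base point free, except for at most one of the form $C+(a-1)(C+nF)$. Since $C\cdot(C+nF)=0$, Bertini's theorem provides smooth divisors in these classes whose sum has normal crossings.

Outside d) and r) the divisor $D_3$ is nef, so $X$ is minimal. In d) and r) the curve $C$ lies in $D_3$ and is disjoint from $D_1+D_2$. Hence $\pi^*C=2E+2E'$ for two disjoint rational curves exchanged by $G$. From $(\pi^*C)^2=-8$ we see that they are $(-1)$-curves.

It remains to apply Theorem \ref{itp}. In b), f), j), p) we have $D_3=0$. In h) the divisor $D_3$ is nef and big and $p_g=1$. In a), e), i), m), o) it is nef and big, and $D_1$ has a component of class $a(C+nF)$ with $a\in\{2,3\}$. The genus of that component is $(a-1)(an-2)/2>0$.
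\end{proof}

\begin{rem}\label{remFn}
In cases d) and r), contracting $E$ and $E'$ gives a regular surface with canonical divisor $R_3-E-E'$. In case r) this divisor is zero, so $X$ is a K3 surface blown up twice. This case is missing from \cite{GP}. In case d) twice this divisor is the pullback of $C+2F$, so the minimal model is of general type with $(p_g,K^2)=(1,2)$. It is described in \cite[Section 6]{GP} as minimal and properly elliptic. Neither change affects the list in Theorem \ref{main}(4).
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1)--(3) are Theorems \ref{thmP2}, \ref{thmF0} and \ref{thmFn}. Part (4) collects the rows of the three tables with $K^2>0$. Part (5) is Proposition \ref{split}, and part (6) is Theorem \ref{mtc}.
\end{proof}

\end{document}
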